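\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\newcommand\R{{\mathbb{R}}}
\newcommand\tr{\operatorname{tr}}
\newcommand\eps{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Extinction and survival for Camassa--Holm]
{Extinction and Survival of Camassa--Holm Waves after Breakdown:
Decay Criteria and Stability in Weighted Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a condition on the tails of the initial datum under which the dissipative
(vanishing viscosity) solution of the Camassa--Holm equation loses all of its energy as
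$t\to\infty$. The condition holds on a dense $G_\delta$ subset of $H^s(\R)$ for every $s\ge1$.
Thus a generic wave leaves no soliton behind, and a peakon can be annihilated by an arbitrarily
small smooth perturbation. When the momentum is a finite measure, we bound the total height of the
surviving peakons from both sides, and we show that nonzero data decaying faster than the solitons
never die out. A sharp threshold separates the two regimes: for an even weight $\phi$, peakons are
stable under perturbations whose momentum is small in $L^2(\phi^2dx)$ if and only if
$1/\phi\in L^2$.
\end{abstract}

\maketitle

\section{Introduction}

We study the Camassa--Holm equation \cite{CH93} on the real line,
\begin{equation}\label{CH}
u_t+uu_x+P_x=0,\qquad P=G*\bigl(u^2+\tfrac12u_x^2\bigr),\qquad G(x)=\tfrac12e^{-|x|}.
\end{equation}
The \emph{momentum} of $u$ is $m=u-u_{xx}$, and its \emph{energy} is
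$\|u\|_{H^1}^2=\int(u^2+u_x^2)\,dx$. This shallow water model owes its fame to the coexistence of
two phenomena. It has solitons, the peakons $ce^{-|x-ct|}$ (called antipeakons if $c<0$), and its
smooth solutions can break: the slope tends to $-\infty$ in finite time.

It is known exactly which waves break. By McKean's theorem \cite{McK98,McK04}, recently freed from
its integrability assumption in \cite{LYY26}, breakdown occurs if and only if some positive
momentum lies to the left of some negative momentum. Brandolese \cite{Bra12}, building on
\cite{HMPZ07}, related this to the behavior at infinity. He proved that nonzero data decaying faster
than the peakons always break, whereas slower decay, measured by moderate weights, persists on
bounded time intervals. See \cite{CE98,Bra14} for criteria in terms of the slope.

Breakdown does not end the evolution. Every $u_0\in H^1$ has a global \emph{conservative} solution
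\cite{BC07a}, in which the energy that concentrates at breaking is returned to the wave. It also has
a global \emph{dissipative} solution \cite{XZ00,BC07b}, in which that energy is lost. Vanishing
viscosity selects the second one. The question behind this paper is what is left of a wave once
breaking has done its work. In particular, do the solitons survive it?

Without dissipation they do. Peakons are orbitally stable in $H^1$ by a theorem of Constantin and
Strauss \cite{CS00}, extended to conservative solutions in \cite{GLW22}, although the slope of a
perturbation may grow \cite{NP20}. Molinet \cite{Mol18,Mol20} proved their asymptotic stability
under sign conditions on the momentum that exclude breaking. Decaying conservative solutions split
into trains of peakons whose heights are given by the initial Lax spectrum \cite{ET13,Eck17}.
The literature on dissipative solutions offers much less. Xin and Zhang \cite{XZ00,XZ02} proved,
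under additional assumptions, that $u(t,x)\to0$ for fixed $x$. Collisions of finitely many peakons
and antipeakons are described in \cite{HR08,GH15}. El Dika and Molinet \cite[Remark 1.1]{EM09}
pointed out that the stability of even one peakon was unknown for the global solutions of
\cite{BC07a,BC07b}.

\medskip
\paragraph{\bf Main contributions.\,}
We show that the fate of a dissipative solution can be decided by its tails, however small they
are. If
\begin{equation}\label{tails}
\inf_{R>0}\int_0^Ru_0\,dx=-\infty\qquad\text{and}\qquad\sup_{R>0}\int_{-R}^0u_0\,dx=+\infty,
\end{equation}
then $\|u(t)\|_{H^1}\to0$ (Theorem~\ref{ext}). Condition \eqref{tails} is generic in every $H^s$,
$s\ge1$. So a typical dissipative solution produces no soliton at all.

Fast decay has the opposite effect. When $m_0=u_0-u_0''$ is a finite measure, the heights $c_j$ of
the surviving solitons satisfy
\[
\sup_x\int_x^\infty u_0\,dy\ \le\ 2\sum_{c_j>0}c_j\ \le\ \sup_x\,m_0\bigl((x,\infty)\bigr).
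\]
If moreover $0\not\equiv u_0=o(e^{-|x|})$, then at least one peakon and one antipeakon survive
(Theorem~\ref{mass}). The decay that forces breakdown in \cite{Bra12} therefore rules out
extinction.

Finally, we settle the stability problem for the dissipative flow (Theorem~\ref{stab}). Peakons are
unstable under perturbations that are small in $H^s$, for every $s\ge1$. They are orbitally and
asymptotically stable under perturbations whose momentum has small total variation, with no sign
condition. In weighted spaces the exact dividing line is $1/\phi\in L^2$.

Two properties of dissipative solutions drive the proofs. The first is that a peakon lets no negative
mass through: in its wake, $u\ge-Ce^{-x/2}$ uniformly in time. The second is a maximum principle for
$\int_x^\infty m$. Both come from an identity established in Section~\ref{sec:elem}.
Sections~\ref{sec:lax} and~\ref{sec:prof} are auxiliary. They use the Lax operator to show that a
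solution which keeps some energy contains a peakon or an antipeakon.

\section{Extinction of dissipative solutions}

We use the following standard notion of solution.

\begin{definition}\label{def}
Let $u_0\in H^1(\R)$. A \emph{dissipative solution} with datum $u_0$ is a continuous function $u$ on
$[0,\infty)\times\R$, with $u(0)=u_0$, that solves \eqref{CH} in the sense of distributions and
satisfies, for some $C_0>0$ and all $t>0$,
\begin{equation}\label{ole}
\|u(t)\|_{H^1}\le\|u_0\|_{H^1},\qquad u_x(t,\cdot)\le C_0(1+1/t)\quad\text{a.e.}
\end{equation}
\end{definition}

Such a solution exists for every $u_0\in H^1$ \cite{XZ00,BC07b}. For uniqueness see
\cite{Jam16,Gru23}; we shall not need it. The class is invariant under the reflection
\begin{equation}\label{refl}
u(t,x)\mapsto-u(t,-x),
\end{equation}
which exchanges the two conditions in \eqref{tails}. Here is our main result.

\begin{theorem}\label{ext}
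Let $u$ be a dissipative solution with datum $u_0\in H^1(\R)$.
\begin{enumerate}
\item If $\inf_{R>0}\int_0^Ru_0\,dx=-\infty$, then $\sup_xu(t,x)\to0$ as $t\to\infty$.
\item If $\sup_{R>0}\int_{-R}^0u_0\,dx=+\infty$, then $\inf_xu(t,x)\to0$ as $t\to\infty$.
\item If both conditions hold, then $\|u(t)\|_{H^1}\to0$ as $t\to\infty$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{gen}
Let $s\ge1$. There is a dense $G_\delta$ set of $v\in H^s(\R)$ such that, for every
$w\in H^1\cap L^1$, any dissipative solution with datum $w+v$ tends to $0$ in $H^1$.
\end{corollary}

\begin{remark}
The choice $w=0$ gives generic extinction, and $w=ce^{-|x|}$ gives the instability of peakons. An
explicit perturbation that annihilates every $w\in H^1\cap L^1$ is $v=-\eps x/(1+x^2)$, for any
$\eps>0$.
\end{remark}

\begin{remark}
The decay threshold is optimal. Suppose that $u_0(x)=-\eps x^{-1}(\log x)^{-d}$ for large $x$. If
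$d\le1$, no peakon survives, whatever the rest of the datum is. If $d>1$, one can complete this tail
to a datum with finite momentum and positive integral, and then a peakon survives by
Theorem~\ref{mass}. Condition \eqref{tails} is not necessary for extinction, because a head-on
collision can also destroy everything; see Remark~\ref{headon}.
\end{remark}

\section{Elementary properties of dissipative solutions}\label{sec:elem}

Let $u$ be a dissipative solution with $u_0\not\equiv0$. We write
\[
q=u_x,\quad \eta=u^2+q^2,\quad J=u\eta+2uP-u^3,\quad D_t=\partial_t+u\partial_x,\quad
M=\|u_0\|_{H^1}.
\]
Then $|u|\le M$ and $|P_x|\le P\le G*\eta$. By \eqref{CH}, $u_t\in L^\infty((0,\infty);L^2)$, so $u$
is uniformly H\"older continuous on $[0,\infty)\times\R$. Weak continuity and \eqref{ole} give
$u(t)\to u_0$ in $H^1$ as $t\to0$. An integration by parts gives the identity behind the estimates
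of \cite{CE98,Bra14}:
\begin{equation}\label{S}
S:=P-P_x-\tfrac12u^2=\frac12\int_{-\infty}^xe^{y-x}(u-q)^2\,dy\ge0.
\end{equation}

As in \cite{XZ00}, we renormalize the equation $q_t+(uq)_x=\frac12q^2+u^2-P$. A superscript $\eps$
denotes convolution in $x$ with a standard mollifier $\rho_\eps$. By the commutator lemma of DiPerna
and Lions \cite[Lemma II.1]{DL89}, for $u\in H^1$ and $q\in L^2$ the function
$\partial_x(uq^\eps-(uq)^\eps)$ tends to $0$ in $L^1$, with norm at most $C\|u\|_{H^1}\|q\|_2$. Hence
\begin{equation}\label{moll}
D_tu=-P_x,\qquad D_tq^\eps=-\tfrac12(q^\eps)^2+u^2-P+\pi_\eps,
\end{equation}
where $\pi_\eps\to0$ in $L^1((0,T)\times\R)$ for every $T$.

\begin{lemma}\label{energy}
For all $0\le t_1<t_2$ and every bounded Lipschitz function $\varphi(t,x)\ge0$,
\[
\Bigl[\int\varphi\eta\,dx\Bigr]_{t_1}^{t_2}
\le\int_{t_1}^{t_2}\!\!\int(\varphi_t\eta+\varphi_xJ)\,dx\,dt.
\]
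In particular the energy is nonincreasing, and $t\mapsto u(t)\in H^1$ is right-continuous.
\end{lemma}

\begin{proof}
By approximation we may assume that $t_1>0$ and that $\varphi$ has compact support. Let $N\ge2M$ and
$F=u^2+\max(q^\eps,-N)^2$. By \eqref{ole}, $F$ is bounded for $t\ge t_1$, uniformly in $\eps$. By
\eqref{moll}, almost everywhere,
\[
D_tF+q^\eps F=-2uP_x+
\begin{cases}
q^\eps(3u^2-2P)+2q^\eps\pi_\eps&\text{if }q^\eps>-N,\\
q^\eps(u^2+N^2)&\text{if }q^\eps\le-N.
\end{cases}
\]
Since $u^2+N^2\ge3u^2-2P$, in both cases
\[
F_t+(uF)_x\le-2uP_x+q^\eps(3u^2-2P)+C|\pi_\eps|+C|q-q^\eps|.
\]
The right side tends to $(u^3-2uP)_x$ in $L^1_{\rm loc}$. Integrate against $\varphi$, let
$\eps\to0$, and then let $N\to\infty$.
\end{proof}

The next identity compares the slope with an arbitrary function.

\begin{lemma}\label{comp}
Let $0<t_1<t_2$. Let $d$ be bounded and continuous on $[t_1,t_2]\times\R$, with first derivatives in
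$L^2_{\rm loc}$, and let $v=(q-d)_+$. For every Lipschitz $\varphi$ with compact support,
\[
\Bigl[\int\varphi v^2dx\Bigr]_{t_1}^{t_2}
=\int_{t_1}^{t_2}\!\!\int\Bigl\{(D_t\varphi-d\varphi)v^2
-2\varphi v\bigl(D_td+\tfrac12d^2+P-u^2\bigr)\Bigr\}dx\,dt.
\]
\end{lemma}

\begin{proof}
The functions $v_\eps=(q^\eps-d)_+$ are uniformly bounded and converge to $v$ in $L^2_{\rm loc}$ at
every time. Since $q^\eps v_\eps^2-(q^\eps)^2v_\eps=-dv_\eps^2-d^2v_\eps$, equation \eqref{moll}
gives
\begin{align*}
(v_\eps^2)_t+(uv_\eps^2)_x={}&-dv_\eps^2-2v_\eps\bigl(D_td+\tfrac12d^2+P-u^2\bigr)\\
&+2v_\eps\pi_\eps+(q-q^\eps)v_\eps^2.
\end{align*}
Integrate against $\varphi$ and let $\eps\to0$.
\end{proof}

Our first application is a weighted estimate. For $b=0$ it is a weak form of the monotonicity of
$e^x(u-u_x)$ along characteristics, which goes back to \cite{McK98}.

\begin{proposition}\label{barrier}
Let $0<t_1<t_2$, $-\infty\le\alpha<\beta<\infty$ and
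$I(t)=(\alpha-M(t_2-t),\,\beta+M(t_2-t))$. Let $b=b(t)\ge0$ be Lipschitz on $[t_1,t_2]$, and assume
that
\begin{equation}\label{super}
b'+ub+\tfrac12b^2+S\ge0\qquad\text{for a.e. }t\in[t_1,t_2]\text{ and }x\in I(t).
\end{equation}
Then the value of $\int_{I(t)}e^x(q-u-b)_+^2\,dx$ at $t_2$ does not exceed its value at $t_1$.
Condition \eqref{super} always holds for $b=0$.
\end{proposition}

\begin{proof}
We may assume that $\alpha$ is finite. In Lemma~\ref{comp} take $d=u+b$. Then
$D_td+\frac12d^2+P-u^2$ is the left side of \eqref{super}. Take $\varphi=e^x\chi_n$, where
$\chi_n=\min\{1,n\operatorname{dist}(x,\R\setminus I(t))\}$. As $|u|\le M$, we have
$D_t\chi_n\le0$, so $D_t\varphi-d\varphi=e^x(D_t\chi_n-b\chi_n)\le0$. Let $n\to\infty$.
\end{proof}

Given a primitive $W_0$ of $-u_0$, define the Lipschitz function
\begin{equation}\label{W}
W(t,x)=W_0(x)+\int_0^t\bigl(\tfrac12u^2+P\bigr)(s,x)\,ds.
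\end{equation}
It is nondecreasing in $t$, and $W_x=-u$ by \eqref{CH}. Thus $W+q$ is a primitive of $-m$. Our second
application is a maximum principle for it.

\begin{proposition}\label{maxp}
Assume that $W_0$ is bounded and that $W_0+u_0'\le k$ a.e., for a constant $k$. Then $W+q\le k$ a.e.
and $W\le k$, at all times.
\end{proposition}

\begin{proof}
We work on a bounded time interval, where $W$ is bounded. Let $d=k-W$ and $v=(q-d)_+$. Since
$W+q=W-W_{xx}$,
\[
W+u=\int_{-\infty}^xe^{y-x}(W+q)\,dy,\qquad W-u=\int_x^\infty e^{x-y}(W+q)\,dy.
\]
As $W+q\le k+v$, it follows that
\begin{equation}\label{ud}
|u|-d\le2G*v.
\end{equation}
Also $v\le|q-u_0'|+W-W_0$. So $v(t)$ is bounded in $L^2$ and tends to $0$ in $L^2$ as $t\to0$.
Now $D_tW=P-\frac12u^2$, whence
\[
-2\bigl(D_td+\tfrac12d^2+P-u^2\bigr)=u^2-d^2\le2|u|(|u|-d)\le4M\,G*v.
\]
Lemma~\ref{comp}, with cutoffs $\varphi(x)\uparrow1$ and $t_1\to0$, gives
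$\|v(t)\|_2^2\le C\int_0^t\|v(s)\|_2^2\,ds$. Hence $v=0$, and then $d\ge0$ by \eqref{ud}.
\end{proof}

\section{The Lax spectrum in the presence of dissipation}\label{sec:lax}

To take limits of solutions we enlarge the phase space, as is usual in the conservative theory. A
\emph{state} is a pair $U=(u,\mu)$, where $u\in H^1$ and $\mu$ is a finite measure such that
$\upsilon:=\mu-(u^2+u_x^2)\,dx\ge0$. A function $u\in H^1$ is identified with the state for which
$\upsilon=0$. We set
\[
E=\mu(\R),\qquad P=\tfrac12G*(u^2+\mu),\qquad J=u\mu+2uP-u^3.
\]
We say that $U_n\to U$ \emph{locally} if $E(U_n)$ is bounded, $u_n\to u$ locally uniformly, and
$\mu_n\to\mu$ vaguely. Any sequence of states with bounded energy has a subsequence that converges
locally to a state.

The Lax operator is the linearization of the quadratic pencil of Eckhardt and Kostenko \cite{EK17}.
We prove the facts that we need. Let $H$ be the space $H^1(\R)$ with the inner product
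$\langle f,g\rangle=\int(f'g'+\frac14fg)$ and norm $\|\cdot\|$. Its reproducing kernel is
$k_x(y)=e^{-|x-y|/2}$, so $\|f\|_\infty\le\|f\|$. Write $m[\varphi]=\int(u\varphi+u_x\varphi')$, and
define self-adjoint operators $A$, $B\ge0$ on $H$ and $K$ on $H\oplus H$ by
\[
\langle Af,g\rangle=\tfrac12m[fg],\qquad\langle Bf,g\rangle=\tfrac14\int fg\,d\upsilon,\qquad
K=\begin{pmatrix}A&B^{1/2}\\B^{1/2}&0\end{pmatrix}.
\]
When $m$ is a finite measure, $A=\frac12\int k_x\otimes k_x\,dm(x)$. Then
$\tr A^2=\frac14\iint e^{-|x-y|}\,dm\,dm=\frac12\|u\|_{H^1}^2$, and this extends to all $u\in H^1$ by
density. Likewise $\tr B=\frac14\upsilon(\R)$. So $K$ is Hilbert--Schmidt. Let
$\lambda_1\ge\lambda_2\ge\cdots$ be its positive eigenvalues and
$\lambda_{-1}\le\lambda_{-2}\le\cdots$ its negative ones, finite lists being completed by zeros. Then
\begin{equation}\label{trace2}
E=2\sum_j\lambda_j^2.
\end{equation}

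For a complex number $c\ne0$ consider the bilinear form
$Q_c(f,g)=\langle(1-c^{-1}A-c^{-2}B)f,g\rangle$. Clearly
\begin{equation}\label{res}
(c-K)(f,\psi)=(F,0)\iff\psi=c^{-1}B^{1/2}f\ \text{ and }\ cQ_c(f,\cdot)=\langle F,\cdot\rangle.
\end{equation}
With $z=1/(2c)$, the eigenvalue equation thus reads $-f''+\frac14f=zmf+z^2\upsilon f$. By the
\emph{eigenfunction} $f_j$ of $\lambda_j\ne0$ we mean the first component of a real unit eigenvector.
Completing a square gives
\begin{equation}\label{gauge}
\begin{gathered}
Q_c(e^{zu}g,e^{zu}\gamma)=\Gamma(g,\gamma):=\int ag'\gamma'\,dx+\int g\gamma\,dV,\\
a=e^{2zu},\qquad V=z^2a\bigl((c-u)^2-\mu\bigr).
\end{gathered}
\end{equation}
Multiplication by $e^{\pm zu}$ is bounded on $H$ in terms of $|z|$ and $E$. Finally, let
$\sigma_{U,x}$ be the spectral measure of $K$ at the unit vector $(k_x,0)$.

\begin{lemma}\label{static}
\begin{enumerate}
\item Each eigenvalue $\lambda_j\ne0$ is simple, and $\sigma_{U,x}(\{\lambda_j\})=f_j(x)^2$.
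Moreover $\|f_j\|_\infty^2\ge\lambda_j^2/E$ and $f_j(x)=O(e^{-|x|/4})$.
\item If $c$ is the only nonzero eigenvalue, then $\upsilon=0$ and $u=ce^{-|x-\xi|}$ for some $\xi$.
\item If $U_n\to U$ locally, then $\sigma_{U_n,x}\to\sigma_{U,x}$ weakly for every $x$. In
particular every nonzero eigenvalue of $U$ is a limit of eigenvalues of $U_n$.
\item If in addition $\limsup E(U_n)\le E(U)$, then $(\lambda_j(U_n))_j\to(\lambda_j(U))_j$ in
$\ell^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $c=\lambda_j$, $f=f_j$, $g=e^{-zu}f$ and $h=ag'$. The eigenvalue equation becomes
\begin{equation}\label{ode}
g'=h/a,\qquad h'=gV.
\end{equation}
By Gronwall's lemma, a solution is determined by $g(x_0)$ and $h(x_0+)$. The Wronskian of two
solutions in $H$ is constant and integrable, hence zero. So $c$ is simple, and the formula for the
atom follows. For the unit eigenvector $(f,\psi)$,
\begin{align*}
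|c|&=|\langle Af,f\rangle+2\langle B^{1/2}f,\psi\rangle|\\
&\le\|f\|_\infty\bigl(\|u\|_{H^1}\|f\|+\upsilon(\R)^{1/2}\|\psi\|\bigr)\le\sqrt E\,\|f\|_\infty.
\end{align*}
Since $\mu$ is finite, there is $R$ such that $Q_c(\varphi,\varphi)\ge\frac12\|\varphi\|^2$ whenever
$\varphi=0$ on $[-R,R]$. Use the truncated weight
$\omega=\min\{1,(|x|-R)_+\}\min\{e^{|x|/4},N\}$. From $Q_c(f,\omega^2f)=0$ we get
\[
\tfrac12\|\omega f\|^2\le Q_c(\omega f,\omega f)=\int\omega'^2f^2\le C+\tfrac14\|\omega f\|^2,
\]
with $C$ independent of $N$. Let $N\to\infty$.

(2) Here $K$ has rank one. Its lower right block vanishes, so $\psi=0$, $B=0$ and $A=c\,f\otimes f$.
Since $\langle A\varphi_1,\varphi_2\rangle=0$ when $\varphi_1\varphi_2=0$, the distribution
$-f''+\frac14f\in H^{-1}$ is supported at one point $\xi$. Thus $f=\pm k_\xi$ and $m=2c\delta_\xi$.

(3) Let $c\notin\R$. By \eqref{res}, $\int(c-\lambda)^{-1}d\sigma_{U_n,x}(\lambda)=f_n(x)$, where
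$f_n$ is the unique solution of $cQ^{U_n}_c(f_n,\varphi)=\varphi(x)$, $\varphi\in H$. We have
$\|f_n\|\le1/|\operatorname{Im}c|$. Take $\varphi=e^{zu_n}\gamma$ with $\gamma\in C_c^\infty$. Formula
\eqref{gauge} shows that any weak limit point of $f_n$ solves the corresponding equation for $U$. So
the Stieltjes transforms converge, and hence so do the measures.

(4) By (3) and simplicity, $\liminf|\lambda_j(U_n)|\ge|\lambda_j(U)|$ for each $j$. Conclude with
\eqref{trace2} and Fatou's lemma.
\end{proof}

A \emph{trajectory} is a family of states $U(t)$, for $t\ge0$ or $t\in\R$, with bounded energy, such
that $u$ is continuous, $\mu$ is vaguely right-continuous, and
\[
u_t+uu_x+P_x=0,\qquad\mu_t+J_x=-\nu
\]
in distributions, for a measure $\nu\ge0$. By a cutoff argument, $E$ is nonincreasing along a
trajectory, and constant if $\nu=0$. Dissipative solutions are trajectories by Lemma~\ref{energy}.

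\begin{proposition}\label{lax}
\begin{enumerate}
\item Along a trajectory, each $|\lambda_j|$ is nonincreasing.
\item Let $U$ be a trajectory on $\R$ with $\nu=0$. Then each $\lambda_j$ is constant. If
$\lambda_j\ne0$ and $X(t)$ is a maximum point of $|f_j(t,\cdot)|$, then
$X(t)=\lambda_jt+O(|t|^{2/3})$ as $|t|\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: regularization.} Fix a compact time interval $I$. We construct states $U_n(t)$,
depending smoothly on $t\in I$ with values in $H^k\times W^{k,1}$ for all $k$, that satisfy
\begin{equation}\label{approx}
u_t+uu_x+P_x=r,\qquad\mu_t+J_x=-\nu_n+s_x,\qquad\nu_n\ge0,
\end{equation}
where $\delta_n(t):=\|r(t)\|_\infty+\|s(t)\|_2$ tends to $0$ in $L^1(I)$.

By Jensen's inequality, $U^\eps=(u^\eps,\mu^\eps)$ is a state. It solves \eqref{approx} with the
measure $\nu^\eps$ and
\[
r=-\tfrac12(\tau_x+G*\tau_x),\qquad\tau=(u^2)^\eps-(u^\eps)^2,\qquad s=J[U^\eps]-J[U]^\eps.
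\]
Let $\omega_\eps(t)=\sup_x\|u_x(t)\|_{L^2(x-\eps,x+\eps)}$. This quantity is bounded and tends to $0$
for each $t$. The oscillation of $u(t)$ on $(x-\eps,x+\eps)$ is at most $C\eps^{1/2}\omega_\eps$.
Therefore
\begin{gather*}
|\tau_x(x)|=2\Bigl|\int\rho_\eps(x-y)\bigl(u(y)-u^\eps(x)\bigr)u_x(y)\,dy\Bigr|\le C\omega_\eps^2,\\
\|u^\eps\mu^\eps-(u\mu)^\eps\|_2\le C\eps^{1/2}\omega_\eps\|\mu^\eps\|_2\le CE\omega_\eps.
\end{gather*}
The rest of $s$ is the difference of two functions that converge boundedly in $L^2$ to $2uP-u^3$.
Thus $\|r\|_\infty+\|s\|_2\to0$ in $L^1_{\rm loc}(dt)$.

Next mollify $U^\eps$ in time, averaging over $(t,t+\eps')$. For fixed $\eps$, $U^\eps$ is a bounded
measurable function of $t$ with values in $H^k\times W^{k,1}$. So the additional errors in $r$ and $s$
tend to $0$ in $L^1(I;L^\infty)$ and $L^1(I;L^2)$ as $\eps'\to0$. A diagonal choice gives $U_n$.
For every $t$ we have $U_n(t)\to U(t)$ locally and $E(U_n(t))\le E(U(t))$, so the spectra converge in
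$\ell^2$.

\smallskip
\emph{Step 2: the Lax identity.} We work with $U_n$ and omit the index. For fixed real $c\ne0$ let
$w=c+u$ and $\mathcal Lg=-wg_x+zP_xg$. For $g\in H^2$, integration by parts gives
\begin{align*}
(\partial_t\Gamma)(g,g)+2\Gamma(g,\mathcal Lg)
={}&\int\bigl[a_t+wa_x-au_x+2zaP_x\bigr]g_x^2\\
&+\int\bigl[V_t+(wV)_x+2zP_xV-z(aP_{xx})_x\bigr]g^2.
\end{align*}
Since $2zc=1$, we have $a_t+wa_x=a(2zr-2zP_x+u_x)$. So the first bracket equals $2zar$. With
$Y=(c-u)^2-\mu$, the second equals $2zrV+z^2aZ$, where
\begin{align*}
Z&=Y_t+wY_x+2u_xY-2cP_{xxx}-2u_xP_{xx}\\
&=-2(c-u)r-(\mu_t+J_x).
\end{align*}
The last equality follows on substituting $P_{xx}=P-\frac12(u^2+\mu)$. By polarization,
\begin{equation}\label{laxid}
(\partial_t\Gamma)(g,\gamma)+\Gamma(\mathcal Lg,\gamma)+\Gamma(g,\mathcal L\gamma)
=z^2\int a\nu_ng\gamma+\mathcal R(g,\gamma),
\end{equation}
where
\[
\mathcal R(g,\gamma)=2z\int r\bigl[ag'\gamma'+(V-za(c-u))g\gamma\bigr]+z^2\int s\,(ag\gamma)'.
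\]
Note that $|\mathcal R(g,\gamma)|\le C\delta_n\|g\|\|\gamma\|$, with $C$ depending only on upper bounds
for $|z|$ and $E$.

\smallskip
\emph{Step 3: proof of (1).} Let $c(t)=\lambda_j(U_n(t))$, which is continuous by
Lemma~\ref{static}(4). Where $c(t)\ne0$, let $f=e^{zu}g$ be its eigenfunction. It is smooth in $x$,
with all derivatives in $L^2$. The eigenvalue equation and the normalization give
\[
(\partial_c\Gamma)(g,g)=(\partial_cQ_c)(f,f)
=c^{-1}\bigl(\|f\|^2+c^{-2}\langle Bf,f\rangle\bigr)=1/c.
\]
As the eigenvalue is simple, the implicit function theorem shows that $c$ and $g$ (with a suitable
sign) are $C^1$ in $t$. Differentiate $\Gamma(g,\gamma)=0$ in $t$ and use \eqref{laxid}. For
$\gamma\in H^2$, and by density for $\gamma\in H$, we get
\begin{equation}\label{evol}
\Gamma(g_t-\mathcal Lg,\gamma)+\dot c\,(\partial_c\Gamma)(g,\gamma)
=-z^2\int a\nu_ng\gamma-\mathcal R(g,\gamma).
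\end{equation}
The choice $\gamma=g$ yields
\begin{equation}\label{cdot}
\dot c/c=-z^2\int\nu_nf^2-\mathcal R(g,g).
\end{equation}
So for each $\kappa>0$ we have $\frac d{dt}|c|\le C_\kappa\delta_n$ wherever $|c|>\kappa$. Hence
$|c(t_2)|\le\max\{|c(t_1)|,\kappa\}+C_\kappa\int_I\delta_n$ for $t_1<t_2$ in $I$. Let $n\to\infty$,
then $\kappa\to0$.

\smallskip
\emph{Step 4: proof of (2).} The eigenvalues are constant by (1) and \eqref{trace2}. Fix
$\lambda=\lambda_j\ne0$. Now $\nu_n=0$, and $\mu$ is vaguely continuous in time, so
$U_n(t_n)\to U(t)$ locally whenever $t_n\to t$ in $I$. By Lemma~\ref{static}, the spectrum of $U_n(t)$
converges in $\ell^2$, uniformly on $I$. In particular $c(t)\to\lambda$ uniformly, and $c(t)$ stays at
a fixed distance from the rest of the spectrum. By the convergence of the measures $\sigma$ and
equicontinuity in $x$, also $f^2\to f_j^2$ locally uniformly on $I\times\R$.

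By \eqref{cdot}, $|\dot c|\le C\delta_n$. By \eqref{evol}, the functional
$\Gamma(g_t-\mathcal Lg,\cdot)$ then has norm at most $C\delta_n$. The spectral gap and \eqref{res}
give
\[
g_t+wg_x=(\beta+zP_x)g+\gamma,\qquad\|\gamma\|\le C\delta_n,
\]
for some number $\beta=\beta(t)$. Differentiating in $x$, we find for $h=ag_x$ that
\[
h_t+wh_x=(\beta-zP_x+2\dot zu+2zr)h+zaP_{xx}g+a\gamma_x.
\]
Let $\ell=\frac12\log(g^2+h^2)$. By \eqref{ode}, $|\ell_x|\le C(1+\mu)$, so $\ell$ varies by at most
$CR$ on intervals of length $R\ge1$. With the convergence of $f^2$, this bounds $\ell$ from below on
compact subsets of $I\times\R$, uniformly for large $n$. The two evolution equations now give
\[
|\ell_t+\lambda\ell_x-\beta|\le C(|u|+P+\mu)+o(1).
\]
Here $C$ depends only on $\lambda$ and $E$, and $o(1)$ tends to $0$ in $L^1_{\rm loc}(I\times\R)$ as
$n\to\infty$. The mean of $|u|+P+\mu$ over an interval of length $R\ge1$ is at most $CR^{-1/2}$.
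Average over such an interval moving with speed $\lambda$. If $0,t\in I$, we obtain
\[
\Bigl|\ell(t,x+\lambda t)-\ell(0,x)-\int_0^t\beta\Bigr|\le C\bigl(R+|t|R^{-1/2}\bigr)+o(1).
\]
By \eqref{ode} and the mean value theorem, $|h(x)|\le C\max_{[x,x+1]}|g|$. Hence $\ell(t,x)$ differs by
at most $C$ from $\log\max_{[x,x+1]}|f(t,\cdot)|$. Set $L(t,x)=\log\max_{[x,x+1]}|f_j(t,\cdot)|$. Take
$|t|\ge1$ and $R=|t|^{2/3}$, subtract the estimates at two points $x$ and $y$, and let $n\to\infty$:
\[
|L(t,x+\lambda t)-L(t,y+\lambda t)-L(0,x)+L(0,y)|\le C|t|^{2/3}.
\]
For $x=X(t)-\lambda t$ and $y=X(0)$ this implies $L(0,x)\ge L(0,y)-C|t|^{2/3}$. On the other hand
$L(0,x)\le C'-|x|/4$ by Lemma~\ref{static}(1). So $|x|=O(|t|^{2/3})$.
\end{proof}

\section{Asymptotic profiles}\label{sec:prof}

Let $u$ be a dissipative solution, with eigenvalues $\lambda_j(t)$ and eigenfunctions $f_j(t,x)$. By
Proposition~\ref{lax}, the \emph{final heights}
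\[
c_j=\lim_{t\to\infty}\lambda_j(t)
\]
exist. The convergence is dominated, so it holds in $\ell^2$, and
\begin{equation}\label{Einf}
\lim_{t\to\infty}\|u(t)\|_{H^1}^2=2\sum_jc_j^2.
\end{equation}
The set $\Sigma=\{c_j\}\cup\{0\}$ can accumulate only at $0$. To justify the name of the $c_j$ we look
at limits of translates of $u$, as in the works of Martel and Merle \cite{MM01} and Molinet
\cite{Mol18} on solutions close to a soliton.

\begin{proposition}\label{prof}
Let $t_n\to\infty$ and $x_n\in\R$. Along a subsequence,
\[
u(t_n+t,x_n+x)\to ce^{-|x-ct-\xi|}\quad\text{locally uniformly on }\R^2,
\]
for some $c\in\Sigma$ and $\xi\in\R$. If $c\ne0$, then $x_n/t_n\to c$ along this subsequence. If
$c_j\ne0$ and $\liminf|f_j(t_n,x_n)|>0$, then $c=c_j$. Consequently,
\begin{equation}\label{supinf}
\sup_xu(t,x)\to c_1,\qquad\inf_xu(t,x)\to c_{-1}\qquad\text{as }t\to\infty.
\end{equation}
\end{proposition}

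\begin{proof}
Let $0\le\varphi\in C_c^\infty(\R)$, and apply Lemma~\ref{energy} to $\varphi$ and to
$\|\varphi\|_\infty-\varphi$. The defect in the inequality for $\varphi$ is then seen to be at most
$\|\varphi\|_\infty$ times the energy lost after $t_1$. This tends to $0$ as $t_1\to\infty$. By the
Arzel\`a--Ascoli theorem, along a subsequence the translates converge locally uniformly on $\R^2$, and
the translated states converge locally for every $t$. The equations pass to the limit, which is a
trajectory $U^*$ on $\R$ with $\nu=0$ and energy at most $M^2$. Its eigenvalues lie in $\Sigma$ by
Lemma~\ref{static}(3).

Fix $c\in\Sigma\setminus\{0\}$ and an open interval $I\ni c$ with $\bar I\cap\Sigma=\{c\}$. Let
\[
\Omega=\bigl\{(t,x):\ t\ge0,\ \sigma_{u(t),x}(I)\ge c^2/(2M^2)\bigr\}.
\]
Suppose that $c$ is an eigenvalue of a limit $U^*$, and let $X(t)$ be a maximum point of the modulus of
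its eigenfunction. By Lemma~\ref{static}(1) and (3), for each fixed $t$,
\begin{equation}\label{inOm}
(t_n+t,\,x_n+X(t))\in\Omega\quad\text{for large }n.
\end{equation}

Let $\eps>0$. We claim that there is $t_\eps$ such that each $(t,x)\in\Omega$ with $t\ge t_\eps$ has a
predecessor $(t',x')\in\Omega$, meaning that
\[
t'\le t-1,\qquad|x-x'-c(t-t')|\le\eps(t-t').
\]
Otherwise there are points $(t_n,x_n)\in\Omega$, $t_n\to\infty$, without predecessor. A limit $U^*$
along these points has $\sigma_{U^*(0),0}(\bar I)>0$, so $c$ is one of its eigenvalues. By
Proposition~\ref{lax}(2) there is $T\ge1$ with $|X(-T)+cT|\le\eps T$. Then \eqref{inOm} with $t=-T$
provides predecessors, a contradiction.

The part of $\Omega$ where $t\le t_\eps$ is bounded. Indeed, apply Lemma~\ref{energy} with a bump
function of width $|x|/2$ centered at $x$. It shows that $u(t,x+\cdot)$ converges locally to the zero
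state as $|x|\to\infty$ with $t\le t_\eps$, so that $\sigma_{u(t),x}\to\delta_0$. Following
predecessors down to this bounded set, we get $|x-ct|\le\eps t+C_\eps$ on $\Omega$.

Since $\eps$ is arbitrary, \eqref{inOm} now shows that $x_n/t_n\to c$ for every nonzero eigenvalue $c$
of a limit $U^*$. So there is at most one such eigenvalue. If there is none, $U^*=0$ by
\eqref{trace2}. Otherwise, by Lemma~\ref{static}(2), $U^*(t)$ is at each time a translate of
$ce^{-|x|}$. For this profile $\frac12u^2+P=cu$, so $u^*_t+cu^*_x=0$.

The assertion about $f_j$ follows from Lemma~\ref{static}(3). It applies when $x_n$ is a maximum point
of $|f_j(t_n,\cdot)|$. Thus every $c_j\ne0$ occurs along any sequence of times, and \eqref{supinf}
follows.
\end{proof}

\section{Proof of Theorem~\ref{ext}}

\begin{proof}[Proof of Theorem~\ref{ext}]
By \eqref{refl}, \eqref{Einf} and \eqref{supinf}, it suffices to prove the following: \emph{if
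$c:=c_1>0$, then $W_0(x)=-\int_0^xu_0\,dy$ is bounded above on $[0,\infty)$.}

Choose $0<\theta_1<\theta_2<c$ such that $[\theta_1,c)\cap\Sigma=\emptyset$. By \eqref{supinf}, the
front
\[
y(t)=\max\{x:\ u(t,x)\ge\theta_2\}
\]
is defined for large $t$. Consider a limit of translates by $(t_n,y(t_n))$. At time $0$ it equals
$\theta_2$ at $x=0$, and it is at most $\theta_2$ for $x>0$. By Proposition~\ref{prof} there is only
one such limit. Hence, as $T\to\infty$, we have $y(T)/T\to c$ and
\begin{equation}\label{front}
u(T+t,y(T)+x)\to ce^{-|x-ct-\xi|},\qquad\xi=-\log(c/\theta_2)<0,
\end{equation}
locally uniformly. Evaluating at $t=-1$, $x=\xi-c$, we get for large $T$
\begin{equation}\label{step}
y(T)\le y(T-1)+\kappa,\qquad\kappa:=c-\xi.
\end{equation}

\smallskip
\emph{Step 1: a barrier ahead of the peakon.} Let $\alpha=M+1$ and $\beta=\alpha+M+\kappa$. We claim
that for all large $T$,
\begin{equation}\label{band}
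q(T,x)\le u(T,x)\quad\text{for a.e. }x\in(y(T)+\alpha,\,y(T)+\beta).
\end{equation}
We use the translated coordinates of \eqref{front} and set $I(t)=(\alpha+Mt,\beta-Mt)$ for $t\le0$. If
$-1\le t\le0$ and $x\in I(t)$, then $1<x<\beta+M$. By \eqref{S},
\begin{align*}
S(t,x)&\ge\tfrac12e^{-\beta-M}\Bigl(\int_0^1(u-q)\,dx'\Bigr)^2\\
&=\tfrac12e^{-\beta-M}\Bigl(\int_0^1u\,dx'+u(t,0)-u(t,1)\Bigr)^2.
\end{align*}
For these times the limit in \eqref{front} is positive and decreasing on $[0,1]$. So there is
$s_0\in(0,M)$ such that $S\ge s_0$ on this set, for all large $T$.

Define $b(t)=-s_0t$ on $[-1,0]$, and continue it to $t<-1$ as the solution of $b'=-\frac12b^2$. This
solution blows up backward in time, so $b(-\tau)=2C_0+M$ for some $\tau>1$ that does not depend on
$T$. By \eqref{front}, for large $T$ we have $u>0$ on the trapezoid $-\tau\le t\le0$, $x\in I(t)$.
Thus \eqref{super} holds on it. If $T\ge\tau+1$, then $q-u\le b$ at $t=-\tau$ by \eqref{ole}. Since
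$b(0)=0$, Proposition~\ref{barrier} gives \eqref{band}.

\smallskip
\emph{Step 2: the wake is almost nonnegative.} In the original coordinates, let
\[
N(T)=\int_{-\infty}^{y(T)+\alpha}e^x(q-u)_+^2(T,x)\,dx.
\]
Apply Proposition~\ref{barrier} with $b=0$ on $[T-1,T]$, then \eqref{step}, then \eqref{band} at time
$T-1$. For large $T$ we obtain
\[
N(T)\le\int_{-\infty}^{y(T-1)+\beta}e^x(q-u)_+^2(T-1,x)\,dx=N(T-1).
\]
As $y(T)\le2cT$ for large $T$, the function $N$ is locally bounded there. So it stays bounded as
$T\to\infty$. Now $(e^{-x}u)_x=e^{-x}(q-u)$ and $u(t,y(t))>0$. For $x\le y(t)$, the Cauchy--Schwarz
inequality gives
\[
e^{-x}u(t,x)\ge-\int_x^{y(t)}e^{-x'}(q-u)_+\,dx'\ge-e^{-3x/2}N(t)^{1/2}.
\]
Therefore, for large $t$,
\begin{equation}\label{wake}
u(t,x)\ge-Ce^{-x/2}\qquad\text{for all }x\le y(t).
\end{equation}

\smallskip
\emph{Step 3: local energy decay behind the peakon.} We use a monotonicity argument of the type
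introduced in \cite{MM01}. Let $\psi$ be smooth and nondecreasing, equal to $0$ on
$(-\infty,\theta_1]$ and to $1$ on $[\theta_2,\infty)$. Set
$\mathcal E(t)=\int\psi'(x/t)\eta\,dx$. Since $P\le G*\eta$ and $\psi'$ is Lipschitz,
\begin{equation}\label{Ploc}
\int\psi'(x/t)P\,dx\le\mathcal E(t)+C/t.
\end{equation}
The interval $[\theta_1,\theta_2]$ does not meet $\Sigma$. So, by Proposition~\ref{prof},
$u(t,x)\to0$ uniformly for $\theta_1t\le x\le\theta_2t$. Moreover $|J|\le|u|(\eta+2P)$.
Lemma~\ref{energy} with $\varphi=\psi(x/t)$ thus gives, for large $t_1<t_2$,
\[
\Bigl[\int\psi(x/t)\eta\,dx\Bigr]_{t_1}^{t_2}
\le\int_{t_1}^{t_2}\Bigl(-\frac{\theta_1}{2t}\mathcal E(t)+\frac C{t^2}\Bigr)dt.
\]
The left side is at least $-M^2$. Hence
\begin{equation}\label{led}
\int_1^\infty\mathcal E(t)\,\frac{dt}t<\infty.
\end{equation}

\smallskip
\emph{Step 4: the balance of mass.} Let $W$ be given by \eqref{W}, and let
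$\overline W(t)=\int\psi'(\theta)W(t,\theta t)\,d\theta$. For large $t$ we have $\theta_2t\le y(t)$. By
\eqref{wake} and \eqref{Ploc}, for almost all such $t$,
\begin{align*}
\overline W'(t)&=\int\psi'(\theta)\bigl(\tfrac12u^2+P-\theta u\bigr)(t,\theta t)\,d\theta\\
&\le\frac{2\mathcal E(t)}t+\frac C{t^2}+Ce^{-\theta_1t/2}.
\end{align*}
By \eqref{led}, $\overline W$ is bounded above. Finally, $W$ is nondecreasing in time, and
$W_x=-u\le Ce^{-x/2}$ on $[0,\theta_2t]$. So
\[
W_0(\theta_2t)\le W(t,\theta_2t)\le\overline W(t)+C\le C'
\]
for all large $t$. This is the required bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{gen}]
Condition \eqref{tails} is not affected by adding an integrable function. So we only have to show that
it defines a dense $G_\delta$ subset of $X=H^s$. Its complement is the union of the closed sets
\[
F_n=\Bigl\{v\in X:\ \int_0^Rv\,dx\ge-n\ \text{ for all }R>0\Bigr\},\qquad n\ge1,
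\]
and of their reflections. Suppose that $F_n$ contains a ball. As $X\cap L^1$ is dense in $X$, we may
take its center in $L^1$. Then
\begin{equation}\label{ubp}
\Bigl|\int_0^Rv\,dx\Bigr|\le C\|v\|_X\qquad\text{for all }v\in X,\ R>0.
\end{equation}
This fails for $v=R^{-1/2}\zeta(\cdot/R)$ as $R\to\infty$, where $\zeta\in C_c^\infty(0,1)$ has
integral $1$. Baire's theorem concludes the proof.
\end{proof}

\section{Fast decaying data and the surviving peakons}

We turn to data whose momentum is a finite measure, of arbitrary sign. Such data are integrable, and
$m_0((x,\infty))=\int_x^\infty u_0\,dy+u_0'(x)$ for almost every $x$.

\begin{theorem}\label{mass}
Let $u$ be a dissipative solution such that $m_0=u_0-u_0''$ is a finite measure. Then
$\sum_j|c_j|<\infty$, $2\sum_jc_j=\int u_0\,dx$, and
\begin{equation}\label{squeeze}
\sup_x\int_x^\infty u_0\,dy\ \le\ 2\sum_{j>0}c_j\ \le\ \sup_x\,m_0\bigl((x,\infty)\bigr).
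\end{equation}
If moreover $u_0\not\equiv0$ and $u_0(x)=o(e^{-|x|})$ as $|x|\to\infty$, then
\[
\lim_{t\to\infty}\inf_xu(t,x)<0<\lim_{t\to\infty}\sup_xu(t,x).
\]
\end{theorem}

\begin{remark}
The left side of \eqref{squeeze} is one of the two invariants that determine the asymptotic $N$-wave
of the inviscid Burgers equation \cite{Lax57}. The two bounds differ by at most
$\operatorname{ess\,sup}u_0'$. For a long wave $u_0(x)=w(\eps x)$, $w\in C_c^\infty$, the total height
of the surviving peakons is therefore $(2\eps)^{-1}\sup_x\int_x^\infty w\,dy+O(\eps)$, however much
breaking takes place.
\end{remark}

\begin{remark}\label{headon}
Suppose that $m_0\ge0$ to the left of some point and $m_0\le0$ to its right. Then both bounds in
\eqref{squeeze} equal $\max\{0,\int u_0\}$. So solitons of only one sign survive, and $u(t)\to0$ in
$H^1$ if and only if $\int u_0=0$. For one peakon and one antipeakon this can be read from the
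explicit solution \cite{GH15}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{mass}]
Let $A(t)$ be the operator $A$ associated with $u(t)$. Since $\upsilon=0$, its nonzero eigenvalues are
the nonzero $\lambda_j(t)$, and $\|f_j\|=1$. From $A(0)=\frac12\int k_x\otimes k_x\,dm_0$ and
Proposition~\ref{lax},
\begin{equation}\label{tracenorm}
\sum_j|\lambda_j(t)|\le\sum_j|\lambda_j(0)|\le\tfrac12|m_0|(\R).
\end{equation}
So $A(t)$ remains of trace class, even though $m(t)$ need not remain a measure.

We first compute its local traces. Let $\chi$ be Lipschitz with compact support, acting on $H$ by
multiplication, and let $T_\eps f=\rho_\eps*f$. The operator $\chi T_\eps$ is of trace class, because
$T_\eps$ is smoothing and $\chi$ has compact support. Choose an orthonormal basis $(\varphi_n)$ of $H$
with $\sum\|\chi T_\eps\varphi_n\|<\infty$. The series $\sum\varphi_n\,\chi T_\eps\varphi_n$ converges
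in the algebra $H$. Its value at $x$ is $\chi(x)(T_\eps k_x)(x)=\kappa_\eps\chi(x)$, where
$\kappa_\eps=\int\rho_\eps(y)e^{-|y|/2}dy\to1$. Hence $2\tr(A\chi T_\eps)=\kappa_\eps m[\chi]$. As
$T_\eps\to1$ strongly,
\begin{equation}\label{loctr}
2\tr(A\chi)=m[\chi].
\end{equation}

Define $W$ by \eqref{W} with $W_0(x)=\int_x^\infty u_0\,dy$. For each $t$, $W(t,\cdot)$ has the same
limits at $\pm\infty$ as $W_0$. Let $\zeta\in C_c^\infty$ equal $1$ near $0$, and let
$\chi_x=G*\mathbf 1_{(x,\infty)}$. Apply \eqref{loctr} to $\zeta(\cdot/R)$ and to
$\zeta(\cdot/R)\chi_x$. Up to $O(R^{-1/2})$, the right sides are $\int u\,\zeta(y/R)\,dy$ and
$\int_x^\infty u\,\zeta(y/R)\,dy$. Multiplication by $\zeta(\cdot/R)$ tends strongly to the identity,
and $u=-W_x$. Letting $R\to\infty$, we get
\begin{equation}\label{tr1}
2\sum_j\lambda_j(t)=\int u_0\,dy,\qquad
2\sum_j\lambda_j(t)\langle\chi_xf_j(t),f_j(t)\rangle=W(t,x).
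\end{equation}
By \eqref{tracenorm} and dominated convergence, $\sum|c_j|<\infty$ and $2\sum c_j=\int u_0$.

Suppose that $c_j>0$, and fix $R$. By Proposition~\ref{prof}, $f_j(t,\cdot)\to0$ uniformly on
$(-\infty,R+1]$. Let $0\le\omega\le1$ be Lipschitz, equal to $1$ on $(-\infty,R]$ and to $0$ on
$[R+1,\infty)$. Testing the eigenvalue equation with $\omega f_j$ gives
\[
\int\omega\bigl(f_j'^2+\tfrac14f_j^2\bigr)
=\frac{m[\omega f_j^2]}{2\lambda_j}-\int\omega'f_jf_j'
=O\Bigl(\sup_{y\le R+1}|f_j(t,y)|\Bigr)\to0.
\]
So all of the norm of $f_j(t)$ escapes to $+\infty$, where $\chi_x\to1$ and $\chi_x'\to0$. Thus
$\langle\chi_xf_j,f_j\rangle\to1$. In the same way this product tends to $0$ if $c_j<0$. It is bounded
uniformly in $j$ and $t$. By \eqref{tr1} and dominated convergence,
\begin{equation}\label{Winf}
\lim_{t\to\infty}W(t,x)=2\sum_{j>0}c_j\qquad\text{for every }x.
\end{equation}
The lower bound in \eqref{squeeze} follows because $W\ge W_0$. The upper bound follows from
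Proposition~\ref{maxp}.

For the last assertion we use the instantaneous formation of an exponential tail, observed for strong
solutions in \cite{HMPZ07,Bra12}. Since $|P_x|\le P$, we have $P(t,x)\ge P(t,0)e^{-|x|}$. By \eqref{W}
and \eqref{Winf},
\[
2\sum_{j>0}c_j\ge W(1,x)\ge W_0(x)+e^{-|x|}\int_0^1P(t,0)\,dt.
\]
The last integral is positive because $u_0\not\equiv0$, and $W_0(x)=o(e^{-x})$ as $x\to+\infty$. Taking
$x$ large, we get $c_1>0$. Conclude with \eqref{supinf} and the reflection \eqref{refl}.
\end{proof}

\section{Stability and annihilation of peakons in weighted spaces}

We can now say exactly how much decay a perturbation needs in order to be harmless. For an even
continuous weight $\phi\ge1$, consider the Hilbert space
\[
X_\phi=\bigl\{v\in H^2(\R):\ \|v\|_\phi:=\|\phi\,(v-v'')\|_2<\infty\bigr\}.
\]

\begin{theorem}\label{stab}
Let $c>0$, and let $u$ denote a dissipative solution with datum $ce^{-|x|}+v$.
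\begin{enumerate}
\item For every $\eps>0$ there is $\delta_0>0$ with the following property. Suppose that $v-v''$ is a
measure of total variation $\delta\le\delta_0$, and let $\xi(t)$ be a maximum point of $u(t)$. Then
\[
\sup_{t\ge0}\|u(t)-ce^{-|\cdot-\xi(t)|}\|_{H^1}\le\eps.
\]
Moreover $|c_1-c|\le2\delta$ and, as $t\to\infty$, $\xi(t)/t\to c_1$ and
$u(t,\cdot+\xi(t))\to c_1e^{-|\cdot|}$ weakly in $H^1$.
\item If $1/\phi\in L^2(\R)$, then (1) applies to all $v\in X_\phi$ of sufficiently small norm.
\item If $1/\phi\notin L^2(\R)$, then $\|u(t)\|_{H^1}\to0$ for all $v$ in a dense $G_\delta$ subset of
$X_\phi$.
\end{enumerate}
\end{theorem}

For $\phi(x)=(1+|x|)^a\log(e+|x|)^d$ with $a,d\ge0$, peakons are therefore stable if and only if
$a>1/2$, or $a=1/2$ and $d>1/2$.

\begin{proof}[Proof of Theorem~\ref{stab}]
(1) The operator $A(0)$ differs from $c\,k_0\otimes k_0$ by at most $\delta/2$ in trace norm. So
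$|\lambda_1(0)-c|\le\delta/2$ and $\sum_j|\lambda_j(0)|\le c+\delta/2$. By Proposition~\ref{lax} and
\eqref{tr1}, for all $t\ge0$,
\[
\sum_{j\ne1}|\lambda_j(t)|\le\delta,\qquad\Bigl|\sum_j\lambda_j(t)-c\Bigr|\le\frac\delta2,
\qquad\text{hence}\qquad|\lambda_1(t)-c|\le2\delta.
\]
We show that such a spectrum forces closeness to a peakon. Let $w_n\in H^1$ satisfy
$\lambda_1(w_n)\to c$ and $\sum_{j\ne1}|\lambda_j(w_n)|\to0$. Translate $w_n$ so that the modulus of
its first eigenfunction is maximal at $0$. By Lemma~\ref{static}, any local limit of $w_n$ has $c$ as
its only nonzero eigenvalue, and so is a translate of $ce^{-|x|}$. By \eqref{trace2},
$\|w_n\|_{H^1}^2\to2c^2$, so the convergence is strong in $H^1$.

Thus, if $\delta_0$ is small, $u(t)$ stays within $\eps$ of the set of translates of $ce^{-|x|}$. Since
\[
\|u(t)-ce^{-|\cdot-\xi|}\|_{H^1}^2=\|u(t)\|_{H^1}^2+2c^2-4c\,u(t,\xi),
\]
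the distance is attained at $\xi(t)$. For $\delta_0<c/2$ we have $c_1>0$, and
$u(t,\xi(t))\to c_1$ by \eqref{supinf}. The remaining assertions then follow from
Proposition~\ref{prof}.

(2) By the Cauchy--Schwarz inequality, $\|v-v''\|_1\le\|1/\phi\|_2\|v\|_\phi$.

(3) Repeat the proof of Corollary~\ref{gen} with $X=X_\phi$. Functions with compactly supported
momentum are integrable and dense in $X_\phi$. It remains to disprove \eqref{ubp}. Let
$v=G*(\phi^{-2}\mathbf 1_{(0,n)})$ and $I_n=\int_0^n\phi^{-2}dx$. Then $\|v\|_\phi=I_n^{1/2}$, while
$\int_0^\infty v\,dx\ge I_n/2$. Since $\phi$ is even and $1/\phi\notin L^2$, we have $I_n\to\infty$, and
\eqref{ubp} fails.
\end{proof}

\end{document}
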